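\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}{Conjecture}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Sun--Zhao theorem]
{A short proof of the Sun--Zhao theorem on linear restricted sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite subset of a field $F$ of characteristic $p$, where
$p=\infty$ in characteristic zero, and let $a_1,\ldots,a_n\in F$ be nonzero.
Sun and Zhao showed that, for $p\gs n(3n-5)/2$, the form
$a_1x_1+\cdots+a_nx_n$ takes at least
$$\min\{p-\delta,\ n(|A|-n)+1\}$$
values at distinct $x_1,\ldots,x_n\in A$. Here $\delta=1$ if $n=2$ and
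$a_1+a_2=0$, and $\delta=0$ otherwise. We derive this from the Combinatorial
Nullstellensatz by one extremal argument, in which exponents are temporarily
allowed to be negative. In a supplement we extend the result to
$p\gs(n-1)^2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field. Write $p(F)$ for its characteristic if this is positive,
and put $p(F)=\infty$ otherwise. By the Cauchy--Davenport theorem, the sums of
$n$ elements of a finite nonempty set $A\subseteq F$ take at least
$\min\{p(F),\,n(|A|-1)+1\}$ values. If the summands must be distinct, the
corresponding bound is
$$\min\{p(F),\ n(|A|-n)+1\}.$$
For $n=2$ and a finite prime field this was conjectured by Erd\H os and
Heilbronn (cf.\ \cite{EH}), and in 1994 Dias da Silva and Hamidoune \cite{DH}
established it in general. Alon, Nathanson and Ruzsa \cite{ANR} then found a
proof by polynomials. Their method is now usually based on the following
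theorem, the only outside result that we shall use.

\medskip
\noindent{\bf Combinatorial Nullstellensatz} (Alon \cite{A}).
{\it Suppose that the monomial $x_1^{h_1}\cdots x_n^{h_n}$ has a nonzero
coefficient in $f\in F[x_1,\ldots,x_n]$ and that $\deg f=h_1+\cdots+h_n$.
If $B_i\subseteq F$ and $|B_i|>h_i$ for each $i$, then $f$ is nonzero at some
point of $B_1\times\cdots\times B_n$.}
\medskip

In what follows $[u,v]$ denotes an interval of integers, and
$(x)_r=x(x-1)\cdots(x-r+1)$, with $(x)_0=1$. An integer substituted into a
polynomial over $F$ stands for its image in $F$. We fix nonzero elements
$a_1,\ldots,a_n$ of $F$, and set $\delta=1$ if $n=2$ and $a_1+a_2=0$, and
$\delta=0$ otherwise. For finite sets $A_1,\ldots,A_n\subseteq F$ let
$$C(A_1,\ldots,A_n)=\{a_1x_1+\cdots+a_nx_n:\ x_i\in A_i,\
x_1,\ldots,x_n\ \text{distinct}\},$$
and abbreviate $C(A,\ldots,A)$ to $C(A)$.

Z.-W. Sun predicted that the coefficients have almost no effect on the bound
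of Dias da Silva and Hamidoune.

\begin{conjecture}[Sun \cite{S}; see {\cite[Conjecture 1.1]{SZ}}]
If $p(F)\ne n+1$, then every finite set $A\subseteq F$ satisfies
\begin{equation}\label{main}
|C(A)|\gs\min\{p(F)-\delta,\ n(|A|-n)+1\}.
\end{equation}
\end{conjecture}

The main theorem of Sun and Zhao \cite[Theorem 1.1]{SZ} gives \eqref{main}
for $p(F)\gs n(3n-5)/2$. We know of no other proof of it; the later papers
\cite{Z,WS,Y} concern sums without coefficients. Our purpose is to give a
short proof, which yields the theorem in the following form.

\begin{theorem}\label{T1}
If $p(F)>(n-1)(3n-4)/2$, then \eqref{main} holds for every finite set
$A\subseteq F$.
\end{theorem}

\begin{remark}
This contains the theorem of Sun and Zhao. For $n\ls2$ our hypothesis holds in
every field, and for $n\gs3$ we have
$n(3n-5)/2-(n-1)(3n-4)/2=n-2>0$.
\end{remark}

As in \cite{SZ}, the problem is to find exponents $m_1,\ldots,m_n$ at which a
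certain determinant is nonzero. Sun and Zhao prove two separate theorems, one
applied to small sets and one to large sets. The latter needs an induction to
arrange the coefficients in pairs with nonzero sums, a second induction to
choose the exponents, two lemmas for coefficients that cannot be paired
(including a numerical computation for $n=4$), and a result of Pan and Sun
\cite{PS} for $n=2$. We avoid all of these steps. If the $m_i$ are allowed to
be negative, then a suitable vector is easy to find, and we show that one with
the smallest negative part has no negative entry.

\begin{remark}
Several ingredients come from earlier work. Lemma \ref{L1} is the usual
coefficient computation of the polynomial method (cf.\ \cite{ANR,HS}), and it
is carried out with the same determinant in \cite[Section 2]{SZ}. Two further
ideas are due to Sun and Zhao: applying the Nullstellensatz to the exponents
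themselves \cite[Section 3]{SZ}, and varying two exponents with a fixed sum to
get a polynomial of degree at most $2n-3$ \cite[Lemma 2.2]{SZ}. What is new is
the use of negative exponents together with the extremal choice.
\end{remark}

Section 2 contains the whole proof of Theorem \ref{T1}. Section 3, on which
that proof does not depend, treats different sets $A_i$ and extends
\eqref{main} to $p(F)\gs(n-1)^2$.

\section{Proof of Theorem \ref{T1}}

The case $n=1$ is trivial, so let $n\gs2$. Put $p=p(F)$, $d=\binom n2$ and
$b_j=a_j^{-1}$. For $x=(x_1,\ldots,x_n)$ write $s(x)=x_1+\cdots+x_n$, and let
$e_1,\ldots,e_n$ be the standard basis of $\Z^n$. Define
$$D(x)=\det\bigl(b_j^{i-1}(x_j)_{i-1}\bigr)_{1\ls i,j\ls n}
\in F[x_1,\ldots,x_n].$$
This polynomial has degree $d$, and its homogeneous part of degree $d$ is the
Vandermonde determinant
$$V(x)=\det\bigl(b_j^{i-1}x_j^{i-1}\bigr)_{1\ls i,j\ls n}
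=\prod_{1\ls i<j\ls n}(b_jx_j-b_ix_i).$$

\begin{lemma}\label{L1}
Let $A_1,\ldots,A_n\subseteq F$ be finite. Suppose that $m\in\Z^n$ satisfies
$D(m)\ne0$, $d\ls s(m)<p+d$, and $0\ls m_i<|A_i|$ for all $i$. Then
$|C(A_1,\ldots,A_n)|>s(m)-d$.
\end{lemma}

\begin{proof}
Write $C=C(A_1,\ldots,A_n)$ and $M=s(m)-d$, and suppose that $|C|\ls M$.
The polynomial
$$f(x)=V(x)\,s(x)^{M-|C|}\prod_{c\in C}(s(x)-c)$$
has degree $s(m)$ and vanishes on $a_1A_1\times\cdots\times a_nA_n$.
Let $[x^m]$ denote the coefficient of $x_1^{m_1}\cdots x_n^{m_n}$. For
nonnegative integers $r_1,\ldots,r_n$ with sum $d$, the multinomial theorem
gives
$$m_1!\cdots m_n!\,[x^m]\,x_1^{r_1}\cdots x_n^{r_n}s(x)^M
=M!\,(m_1)_{r_1}\cdots(m_n)_{r_n}$$
over $\Z$, both sides being zero if some $r_i>m_i$. Applying this to each term
of $V$, we get
$$m_1!\cdots m_n!\,[x^m]f(x)=M!\,D(m),$$
which is nonzero because $M<p$. So $[x^m]f(x)\ne0$, contrary to the
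Combinatorial Nullstellensatz.
\end{proof}

\begin{lemma}\label{L2}
Suppose that $p\gs2n-2$. Let $m\in\Z^n$ with $D(m)\ne0$, and let $i\ne j$.

{\rm (i)} Any $2n-2$ consecutive integers include a $t$ with
$D(m+te_i-te_j)\ne0$.

{\rm (ii)} Any $n$ consecutive integers include a $t$ with $D(m+te_i)\ne0$.
\end{lemma}

\begin{proof}
Each term of the determinant $D$ has degree at most $n-1$ in $x_i$, and at
most $(n-1)+(n-2)$ in $x_i$ and $x_j$ together. Thus the polynomials in $t$ in
(i) and (ii) have degrees less than $2n-2$ and $n$ respectively, and neither
vanishes at $t=0$. As $n\ls2n-2\ls p$, the given integers are distinct in $F$,
so they cannot all be roots.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The hypothesis can be written as
\begin{equation}\label{hyp}
p+d>2(n-1)^2.
\end{equation}
Since $2(n-1)^2\gs2d$ and $d-(2n-3)=\binom{n-2}2$, we have $p>d\gs2n-3$.
We may assume that $|A|\gs n$, as otherwise the right side of \eqref{main} is
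not positive. Put
$$k=|A|-1,\qquad N=\min\{p-1-\delta,\ nk-2d\}.$$
Then $k\gs n-1$ and $N\gs0$, and \eqref{main} says that $|C(A)|>N$.

Call a vector $m\in\Z^n$ \emph{admissible} if
$$D(m)\ne0,\qquad m_1,\ldots,m_n\ls k,\qquad N+d\ls s(m)<p+d.$$
By Lemma \ref{L1}, it is enough to find an admissible vector with no negative
entry.

We first show that admissible vectors exist. Consider
$$g(x_1,\ldots,x_{n-1})=D(x_1,\ldots,x_{n-1},\,N+d-x_1-\cdots-x_{n-1}).$$
If $\delta=0$, then no linear factor of $V$ is a multiple of $s(x)$, so the
part of $g$ of degree $d$, namely
$V(x_1,\ldots,x_{n-1},-x_1-\cdots-x_{n-1})$, is nonzero. If $\delta=1$, then
$D=b_2(x_1+x_2)$ and $g=b_2(N+1)$, where $0<N+1<p$. Hence $g\ne0$ in both
cases. Let $\prod_{i<n}x_i^{h_i}$ be a monomial of highest degree in $g$; then
$\sum_{i<n}h_i\ls d<p$. The Combinatorial Nullstellensatz gives integers
$m_i\in[k-h_i,k]$ with $g(m_1,\ldots,m_{n-1})\ne0$. The remaining entry
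$$m_n:=N+d-\sum_{i<n}m_i$$
is at most $(nk-d)-((n-1)k-d)=k$. So $(m_1,\ldots,m_n)$ is admissible.

Now choose an admissible $m$ whose negative part
$\sum_{l=1}^n\max\{-m_l,0\}$ is as small as possible, and suppose that $m_i<0$
for some $i$.

\medskip
{\it Case} 1. $m_j\gs2n-2$ for some $j$.

By Lemma \ref{L2}(i), $D$ is nonzero at $m'=m+te_i-te_j$ for some
$t\in[1,2n-2]$. We have $s(m')=s(m)$, $\ 0\ls m'_j<m_j$, and
$m_i<m'_i<2n-2\ls m_j\ls k$.

\medskip
{\it Case} 2. $m_j\ls2n-3$ for all $j$.

By Lemma \ref{L2}(ii), $D$ is nonzero at $m'=m+te_i$ for some $t\in[1,n]$.
We have $m_i<m'_i\ls n-1\ls k$, and \eqref{hyp} gives
$$s(m)<s(m')\ls(n-1)+(n-1)(2n-3)=2(n-1)^2<p+d.$$

In either case $m'$ is admissible and has a smaller negative part than $m$.
This contradiction shows that $m$ has no negative entry, and the theorem
follows.
\end{proof}

\section{A Further Extension of Theorem \ref{T1}}

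With a more careful choice of exponents, the same two lemmas reach smaller
characteristics. Part (i) below was proved in \cite[Theorem 1.2]{SZ} under the
more restrictive assumption $p(F)\gs(n-1)^2$. We follow that paper in treating
the variables two at a time, but only one pair of coefficients needs to have a
nonzero sum.

\begin{theorem}\label{T2}
{\rm (i)} If $p(F)\gs2n-2$ and the finite sets $A_1,\ldots,A_n\subseteq F$
have at least $2n-2$ elements each, then
$$|C(A_1,\ldots,A_n)|\gs\min\{p(F)-\delta,\ |A_1|+\cdots+|A_n|-n^2+1\}.$$

{\rm (ii)} If $p(F)\gs(n-1)^2$, then \eqref{main} holds for every finite set
$A\subseteq F$.
\end{theorem}

\begin{proof}
We again assume $n\gs2$ and use $p,d,b_j,s,D,V$ as in Section 2.

(i) Put $N=\min\{p-1-\delta,\ \sum_i|A_i|-n^2\}\gs0$. By Lemma \ref{L1} we
need a vector $m$ with $0\ls m_i<|A_i|$, $s(m)=N+d$ and $D(m)\ne0$. If
$\delta=1$, then any $m$ with the first two properties will do, since
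$D(m)=b_2(N+1)$.

Let $\delta=0$. After renumbering we have $b_{n-1}+b_n\ne0$. This is clear for
$n=2$; for $n\gs3$ we have $p\ne2$, so $b_1+b_2$, $b_1+b_3$ and $b_2+b_3$
cannot all vanish. Take variables $z_1,\ldots,z_{n-1}$, set $z_0=z_n=0$, and
define
$$L_{ij}=b_j(z_j-z_{j-1})-b_i(z_i-z_{i-1})\qquad(1\ls i<j\ls n).$$
Order the variables by listing the odd indices upwards and then the even
indices downwards:
$$z_1\succ z_3\succ z_5\succ\cdots\succ z_6\succ z_4\succ z_2.$$
For odd $r<n$ there are $2(n-r)-1$ forms $L_{ij}$ with $i\in\{r,r+1\}$. Each
has leading variable $z_r$, except for $L_{r,r+1}$ when $b_r+b_{r+1}=0$. In
that event $r+1<n$, and $L_{r,r+1}=b_{r+1}(z_{r+1}-z_{r-1})$ has leading
variable $z_{r+1}$. Thus $\prod_{i<j}L_{ij}\ne0$. Let $\prod_{i<n}z_i^{d_i}$
be its lexicographically leading monomial, and put $d_0=d_n=0$. Then
$\sum_id_i=d$, and
$$d_r+d_{r+1}=2(n-r)-1,\qquad d_{r+1}\ls1\qquad(r<n,\ r\ \text{odd}).$$
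It follows that $d_{i-1}+d_i\ls2n-3$ for all $i\in[1,n]$. This is immediate if
$i=1$ or $i$ is even, and for odd $i\gs3$ we have $d_{i-1}\ls1$ and
$d_i\ls2(n-i)$.

Since $2d\ls N+2d\ls\sum_i(|A_i|-1)$, there are integers
$k_i\in[d_{i-1}+d_i,\,|A_i|-1]$ with sum $N+2d$. Set
$$m_i=k_i-d_i+z_i-z_{i-1}\qquad(1\ls i\ls n),$$
so that $s(m)=N+d$. As a polynomial in $z_1,\ldots,z_{n-1}$, the determinant
$D(m)$ has highest homogeneous part $\prod_{i<j}L_{ij}$. Because
$d_i\ls2n-3<p$, the Combinatorial Nullstellensatz gives integers
$z_i\in[0,d_i]$ with $D(m)\ne0$. For these values $0\ls m_i\ls k_i<|A_i|$, as
required.

(ii) By Theorem \ref{T1} we may assume that $n\gs3$. Then $p\gs2n-2$, so by
part (i) only the range $n\ls|A|\ls2n-3$ remains. Put $k=|A|-1$ and
$N=n(|A|-n)$, and note that $N\ls n(n-3)<p-n$.

The monomial $\prod_ix_i^{i-1}$, of degree $d$, occurs in $D$. Hence the
Combinatorial Nullstellensatz gives $m_i\in[k-i+1,k]$ with $D(m)\ne0$. This
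vector satisfies
$$m\in[0,k]^n,\qquad D(m)\ne0,\qquad s(m)\gs nk-d=N+d.$$
Among all vectors with these three properties, choose $m$ with $s(m)$ least.
Suppose that $s(m)\gs p+d$. As $p+d>n(n-1)$, some $m_i$ is at least $n$. By
Lemma \ref{L2}(ii), $D(m-te_i)\ne0$ for some $t\in[1,n]$. The vector $m-te_i$
lies in $[0,k]^n$ and has sum at least $p+d-n>N+d$, contradicting the choice
of $m$. Therefore $s(m)<p+d$, and Lemma \ref{L1} gives $|C(A)|>N$.
\end{proof}

\end{document}
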